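\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\Sp}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{A branching-rule proof of Ryba's theorem on Littlewood complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ryba computed $\Tor^{T(V)^{\otimes n}}_\bullet(k,\Sym V)$ as a representation of $GL(V)\times S_n$, and with it the homology of the Littlewood complexes for symmetric groups. We give a short proof of the full theorem by restricting from $S_n$ to $S_{n-1}$. It uses one long exact sequence, together with Schur--Weyl duality, Pieri's rule and the Jacobi--Trudi formula.
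\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero and $V$ a $k$-vector space. Each factor of $T(V)^{\otimes n}$ acts on $\Sym V$ through the quotient map $T(V)\to\Sym V$. The group $S_n$ permutes the factors and acts trivially on $\Sym V$. We write $\Sch^\lambda$ for Schur functors, $\Sp^\lambda$ for Specht modules, and $\lambda'$ for the transpose of a partition $\lambda$.

To a partition $\lambda$ and an integer $n\ge0$, attach the sequence
\[
\beta_0=n-|\lambda|,\qquad \beta_a=\lambda_a-a\quad(a\ge1).
\]
Note that $\beta_1>\beta_2>\cdots$. Call the pair $(\lambda,n)$ \emph{singular} if $\beta_0=\beta_t$ for some $t\ge1$, and then put $\delta_n(\lambda)=\infty$. Otherwise call it \emph{regular}, and put
\begin{equation}\label{rule}
\delta=\delta_n(\lambda)=\#\{a\ge1:\beta_a>\beta_0\},\qquad
\lambda[n]=(\lambda_1-1,\dots,\lambda_\delta-1,\ \beta_0+\delta,\ \lambda_{\delta+1},\lambda_{\delta+2},\dots).
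\end{equation}
Then $\lambda[n]$ is a partition of $n$. This is Bott's sorting rule as used in \cite[\S3]{Ry}. The vector $v+\rho$ there is $(\beta_0,\dots,\beta_{r-1})$ with $r-1$ added to each entry, and a negative entry there means that $\beta_0=\beta_t$ for some $t\ge r$.

\begin{theorem}[Ryba {\cite[Theorem 4.1]{Ry}}]\label{main}
For every $V$ and all $n,i\ge0$, as representations of $GL(V)\times S_n$,
\[
\Tor_i^{T(V)^{\otimes n}}(k,\Sym V)\cong
\bigoplus_{|\lambda|-\delta_n(\lambda)=i}\Sch^{\lambda'}(V)\otimes\Sp^{\lambda[n]}.
\]
\end{theorem}

\subsection*{Previous proofs}
Ryba converts the problem into the computation of $\Tor^{\Sym(V\otimes W)}_\bullet(k,\Sym(V\oplus W))$. He quotes the answer from Sam, Snowden and Weyman \cite{SSW}, whose proof uses the cohomology of vector bundles on Grassmannians. An induction on border strips then translates their answer into \eqref{rule}. These commutative Tor groups are the syzygies of Segre modules. They had been computed earlier by Reiner and Roberts \cite{RR}, who extended work of Lascoux \cite{La} using canonical module duality.

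The most elementary earlier route I know goes through chessboard complexes. By Schur--Weyl duality, Theorem~\ref{main} is equivalent to the computation of their rational homology (see Section~\ref{last}), which is due to Friedman and Hanlon \cite{FH}. They compute the combinatorial Laplacian, express its eigenvalues through contents of Young diagrams, and then determine when an eigenvalue is zero.

The same sorting rule appears in the derived specialization of representations of $S_\infty$ \cite[Proposition 7.4.3]{SS}. Gonz\'alez's relations among categorical Bernstein operators \cite{Go}, proved by diagrammatic calculus, are also closely related.

\subsection*{What is new}
The contribution of this paper is the proof, which uses none of these results. Restriction to $S_{n-1}$ lowers one of the $\beta_a$ by $1$. Lowering one of several distinct integers by $1$ cannot reverse an inequality between them. So for a regular pair, induction puts the homology in a single degree, and the Euler characteristic identifies it. For a singular pair, at most one map between irreducible modules is left to examine, and a few lines show that it is nonzero.

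No sheaf cohomology, duality theorem, Laplacian or border-strip combinatorics is needed. The only differential we evaluate is multiplication by a variable in a free module over a polynomial ring. All $n$ are treated together, including $n<|\lambda|$.

The ingredients in Section~\ref{setup} are known. The complex is also Ryba's starting point, and its Euler characteristic is Bernstein's formula \cite[I.5, Example 29]{Mac}. Exact sequences like \eqref{ses} are standard for matching, chessboard and packing complexes \cite{Bo,SW,Ra} and in FI-homology \cite{Ga}. To my knowledge, the argument of Section~\ref{induction}, which extracts the whole homology from this sequence, is new.

\subsection*{Standard facts used}
We use the following textbook facts; see \cite[Chapter I, \S\S5, 7 and Appendix A]{Mac}. Here $\ch$ is the Frobenius characteristic, so $\ch\Sp^\nu=s_\nu$, and $h_j=0$ for $j<0$.

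\begin{itemize}
\item \emph{Schur--Weyl duality.} We have $V^{\otimes i}\otimes\sgn\cong\bigoplus_{\nu\vdash i}\Sch^{\nu'}(V)\otimes\Sp^\nu$, naturally in $V$. A natural map $\Sch^\nu\to\Sch^\mu$ is a scalar if $\nu=\mu$ and zero otherwise. When nonzero, $\Sch^\nu(k^N)$ is irreducible with highest weight $\nu$.

\item \emph{Pieri's rule.} We have $s_\nu h_j=\sum s_\mu$, summed over the $\mu$ for which $\mu/\nu$ is a horizontal strip of size $j$. This decomposes both $\Sch^\nu\otimes\Sym^j$ and $\Ind_{S_{|\nu|}\times S_j}^{S_{|\nu|+j}}(\Sp^\nu\boxtimes\mathbf1)$. Dually, $s_{\lambda/(1^j)}=\sum s_\nu$, summed over the $\nu$ for which $\lambda/\nu$ is a vertical strip of size $j$. The case $j=1$ gives the \emph{branching rule}: $\Res^{S_n}_{S_{n-1}}\Sp^\mu$ is the sum of the $\Sp^\tau$ with $\tau$ obtained from $\mu$ by removing one box.

\item \emph{Jacobi--Trudi.} If $\lambda$ and $\nu$ have at most $\ell$ parts, then $s_{\lambda/\nu}=\det(h_{\lambda_a-\nu_b-a+b})_{1\le a,b\le\ell}$.
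\end{itemize}

\section{The complex}\label{setup}

Put $R=\Sym V$, and let $D=[V\otimes R\to R]$ be the multiplication map, placed in homological degrees $1$ and $0$. The complex $[V\otimes T(V)\to T(V)]$ is a free resolution of the right $T(V)$-module $k$. Its $n$-th tensor power is therefore a free resolution of $k$ over $T(V)^{\otimes n}$. It is equivariant when $S_n$ permutes the factors with the Koszul sign rule. Tensoring with $R$ gives
\[
\Tor_i^{T(V)^{\otimes n}}(k,R)=H_i(C(n)),\qquad
C(n)=D\otimes_R\cdots\otimes_RD\quad(n\text{ factors}),
\]
where $C(0)=R$. The terms of $C(n)$ are the free $R$-modules
\[
C(n)_i=R\otimes\Ind_{S_i\times S_{n-i}}^{S_n}\big((V^{\otimes i}\otimes\sgn)\boxtimes\mathbf1\big),\qquad 0\le i\le n.
\]
These are direct sums of Schur functors of $V$, and the differential is natural in $V$. Hence there are cochain complexes $K(\lambda,n)$ of $S_n$-modules, independent of $V$, such that
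\[
C(n)_i=\bigoplus_\lambda\Sch^{\lambda'}(V)\otimes K^{|\lambda|-i}(\lambda,n)
\]
compatibly with the differentials. Concretely, $K^j(\lambda,n)$ is the space of highest weight vectors of weight $\lambda'$ in $C(n)_{|\lambda|-j}$, for $V=k^N$ with $N\ge|\lambda|$. Write $H^j(\lambda,n)$ for the cohomology of $K(\lambda,n)$. Theorem~\ref{main}, for $V$ of any dimension, now amounts to the following statement.

\begin{proposition}\label{prop}
$H^j(\lambda,n)$ is isomorphic to $\Sp^{\lambda[n]}$ if $j=\delta_n(\lambda)$, and is zero otherwise.
\end{proposition}

We record three properties of $K(\lambda,n)$.

\subsection*{Its terms}
By Schur--Weyl duality and Pieri's rule, $K^j(\lambda,n)$ is the sum of the modules $\Ind_{S_{|\nu|}\times S_{n-|\nu|}}^{S_n}(\Sp^\nu\boxtimes\mathbf1)$, where $|\nu|\le n$ and $\lambda/\nu$ is a vertical strip of size $j$. Thus $\ch K^j(\lambda,n)=h_{\beta_0+j}\,s_{\lambda/(1^j)}$. If $\Sp^\mu$ occurs in the summand indexed by $\nu$, then $\mu/\nu$ is a horizontal strip, so $\mu_{a+1}\le\nu_a\le\lambda_a$. Therefore
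\begin{equation}\label{bound}
\text{if $\Sp^\mu$ occurs in $K(\lambda,n)$, then }\mu_{a+1}\le\lambda_a\text{ for all }a\ge1.
\end{equation}

\subsection*{Its Euler characteristic}
If $(\lambda,n)$ is regular and $\delta=\delta_n(\lambda)$, then
\begin{equation}\label{euler}
\sum_j(-1)^j\ch H^j(\lambda,n)
=\sum_j(-1)^jh_{\beta_0+j}\,s_{\lambda/(1^j)}
=\det(h_{\beta_a+b})_{0\le a,b\le|\lambda|}
=(-1)^\delta s_{\lambda[n]}.
\end{equation}
The second equality is expansion along row $0$: deleting row $0$ and column $j$ leaves the Jacobi--Trudi matrix of $\lambda/(1^j)$. For the third, move row $0$ down past the next $\delta$ rows, which gives the Jacobi--Trudi matrix of $\lambda[n]$. There are enough rows, because $\beta_a=-a<\beta_0$ for $a>|\lambda|$.

\subsection*{Its restriction to $S_{n-1}$}
For $n\ge1$ we have $C(n)=C(n-1)\otimes_RD$. This contains $C(n-1)$ as an $S_{n-1}$-stable subcomplex, and the quotient is $C(n-1)\otimes V$ shifted up by one degree. For a cycle $z\in C(n-1)$ and $v\in V$, the connecting map is
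\begin{equation}\label{conn}
[z\otimes v]\longmapsto\pm[vz].
\end{equation}
Taking multiplicity spaces of $\Sch^{\lambda'}$ and applying Pieri's rule gives an exact sequence of complexes of $S_{n-1}$-modules
\begin{equation}\label{ses}
0\to K(\lambda,n-1)\to\Res K(\lambda,n)\to
\bigoplus_{a\ge1:\ \lambda_a>\lambda_{a+1}}K(\lambda-\epsilon_a,n-1)\to0.
\end{equation}
Here $\lambda-\epsilon_a$ is $\lambda$ with a box removed from row $a$. There is no shift in the degree $j=|\lambda|-i$, since in the last term both $|\lambda|$ and $i$ drop by one.

Call $(\lambda,n-1)$ the \emph{$0$-th predecessor} of $(\lambda,n)$. For $a\ge1$ with $\lambda_a>\lambda_{a+1}$, call $(\lambda-\epsilon_a,n-1)$ the \emph{$a$-th predecessor}. In every case, including $a=0$, the sequence attached to the $a$-th predecessor is obtained by lowering $\beta_a$ by $1$ and keeping all other entries.

\section{Proof of Proposition \ref{prop}}\label{induction}

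We use induction on $n$.

Let $n=0$ and $m=|\lambda|$. Since $C(0)=\Sym V$, the complex $K(\lambda,0)$ is $k$ in degree $m$ if $\lambda=(1^m)$, and is zero otherwise. This agrees with the proposition. The pair $((1^m),0)$ is regular with $\delta=m$. For any other $\lambda$ we have $\lambda_m=0$, so $\beta_m=-m=\beta_0$ and the pair is singular.

Now let $n\ge1$, and assume the proposition for $n-1$.

\subsection*{The regular case}
The $\beta_a$ are distinct integers. Lowering one of them by $1$ either creates a tie or preserves their relative order. So every predecessor is either singular, or regular with the same value $\delta=\delta_n(\lambda)$. By induction, the outer terms of \eqref{ses} have no cohomology outside degree $\delta$. The same is then true of $K(\lambda,n)$, and \eqref{euler} gives $H^\delta(\lambda,n)\cong\Sp^{\lambda[n]}$.

\subsection*{The singular case}
Let $\beta_0=\beta_t$ with $t\ge1$. We must show that $K(\lambda,n)$ is acyclic. The tie persists in every predecessor except the $0$-th and the $t$-th.

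If $\lambda_t=\lambda_{t+1}$, there is no $t$-th predecessor, and the $0$-th is singular because $\beta_0-1=\beta_{t+1}$. By induction the outer terms of \eqref{ses} are acyclic, and we are done.

So let $\lambda_t>\lambda_{t+1}$, and put $\kappa=\lambda-\epsilon_t$. The predecessors $(\lambda,n-1)$ and $(\kappa,n-1)$ are regular, with $\delta_{n-1}(\lambda)=t$ and $\delta_{n-1}(\kappa)=t-1$. By \eqref{rule}, both $\lambda[n-1]$ and $\kappa[n-1]$ are equal to
\[
\tau=(\lambda_1-1,\dots,\lambda_t-1,\ \lambda_t-1,\ \lambda_{t+1},\lambda_{t+2},\dots).
\]
By induction, the long exact sequence of \eqref{ses} reduces to
\[
0\to\Res H^{t-1}(\lambda,n)\to
\underbrace{H^{t-1}(\kappa,n-1)}_{\cong\,\Sp^\tau}
\xrightarrow{\ \partial\ }
\underbrace{H^{t}(\lambda,n-1)}_{\cong\,\Sp^\tau}
\to\Res H^t(\lambda,n)\to0,
\]
and $H^j(\lambda,n)=0$ for all other $j$. Since $\Sp^\tau$ is irreducible, it suffices to show that $\partial\ne0$.

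\smallskip
\emph{Suppose $\lambda_t\ge2$.} If $\partial=0$, then $H^t(\lambda,n)$ restricts to the irreducible module $\Sp^\tau$, so it is itself an irreducible module $\Sp^\mu$. Let the last nonzero row of $\mu$ be row $a+1$. By the branching rule, removing a box from that row must give $\tau$. Since $\tau_{t+1}=\lambda_t-1>0$, we have $a\ge t$. If $a=t$, then $\mu_{t+1}=\lambda_t>\lambda_t-1=\mu_t$, which is impossible. If $a>t$, then $\mu_{a+1}=\lambda_a+1$, which contradicts \eqref{bound}. Hence $\partial\neq0$.

\smallskip
\emph{Suppose $\lambda_t=1$.} Then $n-|\lambda|=\beta_t=1-t$. So $H^{t-1}(\kappa,n-1)$ lies in homological degree $|\kappa|-(t-1)=n-1$, the top degree of $C(n-1)$. Take $V=k^N$ with $N\ge|\lambda|$, and let $x\in V$ be a highest weight vector. Since $H^{t-1}(\kappa,n-1)\ne0$, there is a nonzero cycle $z\in C(n-1)_{n-1}$ that is a highest weight vector of weight $\kappa'$. The box $\lambda/\kappa$ lies in the first column, so $z\otimes x$ is a highest weight vector of weight $\kappa'+(1,0,\dots,0)=\lambda'$. It therefore represents a class in the source of $\partial$, and by \eqref{conn} its image is $\pm[xz]$. Now $xz\ne0$, because $C(n-1)_{n-1}$ is free over the domain $R$. Also $xz$ is not a boundary, because $C(n-1)_n=0$. Hence $\partial\ne0$.

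\smallskip
This proves Proposition~\ref{prop}, and with it Theorem~\ref{main}. \qed

\section{The earlier computations as consequences}\label{last}

The two computations on which the earlier routes depend follow from Theorem~\ref{main}.

\subsection*{Chessboard complexes}
Let $M_{m,n}$ be the simplicial complex of non-attacking rook placements on an $m\times n$ board, and take $V=k^m$. A monomial basis vector of weight $(1^m)$ in $C(n)_i$ places distinct basis vectors of $V$ in $i$ of the $n$ tensor positions, and places the product of the remaining ones in $R$. It is thus a placement of $i$ rooks, and the differential removes one rook at a time with alternating signs. So this weight space is the augmented chain complex of $M_{m,n}$, shifted by one. For $\lambda\vdash m$, the $(1^m)$ weight space of $\Sch^{\lambda'}(k^m)$ is $\Sp^{\lambda'}$. We recover the homology computed in \cite{FH}:
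\[
\widetilde H_{i-1}(M_{m,n};k)\cong
\bigoplus_{\lambda\vdash m,\ \delta_n(\lambda)=m-i}\Sp^{\lambda'}\boxtimes\Sp^{\lambda[n]}.
\]

\subsection*{Segre modules}
Here we read Ryba's reduction backwards. For a vector space $W$, the complex $\bigoplus_n(W^{\otimes n}\otimes C(n))_{S_n}$ is the graded-symmetric algebra over $R$ of $W\otimes D$. This is the Koszul complex $\bigwedge^\bullet(V\otimes W)\otimes\Sym(V\oplus W)$. Taking coinvariants is exact, so
\[
\Tor_i^{\Sym(V\otimes W)}(k,\Sym(V\oplus W))\cong
\bigoplus_{n\ge0}\ \bigoplus_{|\lambda|-\delta_n(\lambda)=i}
\Sch^{\lambda'}(V)\otimes\Sch^{\lambda[n]}(W).
\]
These are the Tor groups of Segre modules computed in \cite{RR}, and the case of \cite{SSW} that is quoted in \cite{Ry}.

\end{document}
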